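\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
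\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Diophantine Stability of $X_0(\ell)$ over $S_n$-fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be a prime such that $J_0(\ell)$ has an odd Eisenstein prime $p$. We show that in every degree $n\geq 2$ there are infinitely many totally real $S_n$-fields over which neither $X_0(\ell)$ nor the $p$-Eisenstein quotient of $J_0(\ell)$ acquires a new point. The fields come from an indivisibility theorem for ray class numbers of modulus $\ell$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A Stability Problem}
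Following Mazur and Rubin \cite{MR18}, a variety over $\Q$ is called \textit{diophantine stable} for a number field $E$ if all its $E$-points are rational. By an \textit{$S_n$-field} we mean a field of degree $n$ over $\Q$ whose Galois closure has group $S_n$. A general polynomial of degree $n$ defines such a field, so the following is a basic case of the stability problem.

\begin{question}\label{Q}
Let $A$ be an abelian variety over $\Q$ and let $n\geq 2$. Are there infinitely many $S_n$-fields $E$ such that $A(E)=A(\Q)$?
\end{question}

Mazur and Rubin proved stability in many cyclic extensions of prime power degree. Stability of the rank has since been obtained, under various hypotheses, for other abelian groups by Fischer and Nordentoft \cite{FN26}, for some metabelian groups by Pathak and Ray \cite{PR24}, and for $S_4$-fields by Keliher \cite{Kel24}. All these groups are solvable, and the extensions are built from abelian ones. For $S_n$ in general, Lemke Oliver and Thorne \cite{LOT21} construct many fields over which a given elliptic curve \textit{gains} points. For curves of genus at least $2$, Khawaja and Siksek \cite{KhS25} conjecture that almost no field of degree $n$ carries a new point; see also Viray and Vogt \cite{VV26} for restrictions in terms of ramification. We know of no elliptic curve without complex multiplication for which Question \ref{Q} was answered in some degree $n\geq5$.

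\medskip

For Eisenstein quotients of $J_0(\ell)$, descent turns Question \ref{Q} into a question on number fields. Mazur \cite{Maz79} treated imaginary quadratic fields, where it concerns class numbers. Over real quadratic fields in which $\ell$ splits, the fundamental unit modulo $\ell$ enters as well, by work of Lecouturier and Wang \cite{LW23}. One then needs fields whose ray class group of modulus $\ell$ has minus part of order prime to $p$, where $p\mid \ell-1$. For $p\geq5$, Lecouturier and Maire \cite{LM26} showed that there are many such quadratic fields \textit{provided that there is one}, and they found one when $\ell=2p+1$.

\subsection{The Main Results}
Let $\ell$ be a prime and let $p$ be a prime dividing the numerator of $(\ell-1)/12$. Denote by $J^{(p)}$ the $p$-Eisenstein quotient of $J_0(\ell)$ defined in \cite{Maz77}. For odd $p$ we answer Question \ref{Q} for $J^{(p)}$ in all degrees.

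\begin{thmx}\label{A}
Let $\ell$ be a prime and let $p$ be an odd prime dividing the numerator of $(\ell-1)/12$. For every $n\geq2$ there are infinitely many totally real $S_n$-fields $E$ such that
\[
J^{(p)}(E)=J^{(p)}(\Q)\quad\text{and}\quad X_0(\ell)(E)=X_0(\ell)(\Q).
\]
In particular, each of the elliptic curves $X_0(11)$ and $X_0(19)$ has rank zero over infinitely many $S_n$-fields, for every $n\geq 2$.
\end{thmx}

Theorem \ref{A} rests on a result about class numbers and units. Let $p$ be any odd prime, let $\ell\equiv1\pmod p$ be a prime, and fix a surjective homomorphism $\chi:\F_\ell^\times\to\F_p$. Let $E$ be a totally real field of degree $n$ in which $\ell$ splits completely, say $\ell=\mathfrak l_1\cdots\mathfrak l_n$. Let $h_E$ be its class number and $\varepsilon_1,\dots,\varepsilon_{n-1}$ a system of fundamental units. The \textit{tame regulator}
\[
R_\chi(E)=\det\big(\chi(\varepsilon_j\bmod\mathfrak l_i)\big)_{1\leq i,j\leq n-1}\in\F_p
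\]
is well defined up to sign. We set $R_\chi(\Q)=1$.

\begin{thmx}\label{B}
Let $p$ be an odd prime, $\ell\equiv1\pmod p$ a prime, and $S$ a finite set of primes. For every $n\geq2$ there are infinitely many totally real $S_n$-fields $E$ in which $\ell$ and the primes in $S$ split completely, and such that
\begin{equation}\label{reg}
h_E\cdot R_\chi(E)\neq0\quad\text{in }\F_p.
\end{equation}
For these fields, the maximal pro-$p$ extension of $E$ unramified outside $\ell$ is contained in $E(\mu_\ell)$.
\end{thmx}

The case $n=2$ is the hypothesis of Lecouturier and Maire, so their bound becomes unconditional:

\begin{cor}\label{cor}
Let $p\geq5$ and $\ell\equiv1\pmod p$ be primes. The number of real quadratic fields of discriminant less than $x$ in which $\ell$ splits, and whose ray class group of modulus $\ell$ has minus part of order prime to $p$, is $\gg_{p,\ell}\sqrt x/\log x$.
\end{cor}

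\begin{remark}
Theorem \ref{A} applies to every prime $\ell$ which is not of the form $2^k+1$ or $3\cdot2^k+1$. If moreover $\ell>163$, then by \cite{Maz78} no elliptic curve over one of the fields $E$ has an $E$-rational isogeny of degree $\ell$.
\end{remark}

\begin{remark}
Our argument does not cover $p=2$, and it gives no density statement. For a general abelian variety Question \ref{Q} is left open.
\end{remark}

\subsection{Idea of the Proofs and Plan}
We prove Theorem \ref{B} by induction on $n$, starting from $\Q$. A rational $n\times n$ matrix $X$ which generates a totally real field $E$ of degree $n$ determines a compact flat of dimension $n-1$ in a locally symmetric space of $\SL_n$. We construct a cohomology class $\kappa$ modulo $p$ whose periods over the flats attached to $E$ add up to a multiple of $h_ER_\chi(E)$. Then we form the generating series of all periods, weighted by $u^{\tr X^2}$. It behaves like a modular form modulo $p$. Given a field $E'$ of degree $n-1$ and an auxiliary prime $q$, we arrange that its expansions at two cusps have the shape
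\[
\chi(q)\,h_{E'}R_\chi(E')\,u^{N}+\text{other powers of }u
\qquad\text{and}\qquad
\sum_{E=\Q[X]}(*)\,h_ER_\chi(E)\,u^{\tr X^2}.
\]
The displayed term on the left comes from the algebra $E'\times\Q$. On the right only fields of degree $n$ occur. If the left side is nonzero then so is the right side, and this is the inductive step.

\medskip

With complex coefficients, series of this kind are modular by the work of Shintani \cite{Shi75} and Kudla--Millson \cite{KM90}. Comparing two cusps modulo $p$ is a known device for indivisibility in quadratic families; see Bruinier \cite{Bru99}. However, $\kappa$ is only defined modulo $p$, and we do not know that it lifts to characteristic zero. We therefore work in characteristic $p$ from the start. The indefinite form $\tr X^2$ defines a line bundle on a power of an elliptic curve, and we recover the series from its equivariant coherent cohomology. The passage from equivariant coherent classes on abelian varieties to group cohomology is modelled on Kings and Sprang \cite{KSp25}. A link between line bundles on elliptic curves and indefinite theta series of signature $(1,1)$ appears in Polishchuk \cite{Pol05}. At $q$ we use the Lie algebra version of the affine generic characters of Gross and Reeder \cite{GR10}.

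\medskip

In Section \ref{theta} we define the series and compare its two expansions (Theorem \ref{C}). In Section \ref{orbits} we construct $\kappa$ and compute the contributions of the elliptic and the reducible orbits, which gives the inductive step (Theorem \ref{D}). In Section \ref{final} we carry out an Eisenstein descent and deduce Theorems \ref{A} and \ref{B}.

\section{Theta Series of Flats in Characteristic $p$}\label{theta}

\subsection{Basic Notation and the Theta Series}\label{notation}
Let $p$, $\ell$, $\chi$ be as in Theorem \ref{B}. In Sections \ref{theta} and \ref{orbits} we fix an integer $n\geq2$, a prime $q$ such that
\begin{equation}\label{q}
q\nmid 2p\ell,\qquad q\not\equiv1\pmod p,\qquad \chi(q)\neq0,
\end{equation}
and a finite set $\Sigma$ of primes with $q\notin\Sigma$. We also fix a totally real $S_{n-1}$-field $E'$ in which $2$ and $\ell$ split completely and $q$ is totally ramified. When $n=2$ this means $E'=\Q$.

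\subsubsection{The Arithmetic Group}
Let $\fq$ be the prime of $E'$ above $q$ and let $\alpha\in\CO_{E'}$ be a uniformizer at $\fq$. Its minimal polynomial $f_1$ is Eisenstein at $q$, of degree $n-1$. Put
\[
E_0=E'\times\Q,\qquad \CO_0=\CO_{E'}\times\Z,\qquad f_0(x)=xf_1(x).
\]
Identify $\CO_0$ with $\Z^n$ by means of a basis $e_1,\dots,e_{n-1}$ of $\CO_{E'}$ and $e_n=(0,1)$. Let $X_0$ be the matrix of multiplication by $(\alpha,0)$. It has characteristic polynomial $f_0$. It is nilpotent modulo $q$, and we choose the basis so that it is strictly upper triangular modulo $q$.

Fix an odd prime $r\nmid q\disc f_0$ which is inert in $E'$. Let $M$ be a positive integer prime to $q$ which is divisible by $2\ell r$, by the primes in $\Sigma$, and by all primes other than $q$ dividing $\disc f_0$. We allow $p\mid M$. After replacing $M$ by a high power, the following hold for all primes $v\mid M$.
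\begin{itemize}
\item[(M1)] If $X\in X_0+\frac M2\Mat_n(\Z_v)$, then $\Q_v[X]\simeq E_0\otimes\Q_v$.
\item[(M2)] If $X\in X_0+M\Mat_n(\Z_v)$ has characteristic polynomial $f_0$, then $X$ is conjugate to $X_0$ under $\GL_n(\Z_v)$.
\item[(M3)] If $k\in\GL_n(\Z_v)$ commutes with $X_0$ modulo $M$, then $k$ is congruent modulo $v$ to an element of $(\CO_0\otimes\Z_v)^\times$.
\item[(M4)] If a monic integral polynomial of degree $n$ is congruent to $f_0$ modulo $M$, and its roots are real with sum of squares $\tr X_0^2$, then it equals $f_0$.
\end{itemize}
Indeed, (M1) follows from Krasner's lemma. The $\GL_n(\Z_v)$-orbit of $X_0$ is open among the matrices with characteristic polynomial $f_0$, which gives (M2). The centralizer of $X_0$ in $\GL_n(\Z_v)$ is $(\CO_0\otimes\Z_v)^\times$, which gives (M3) by compactness. In (M4) the coefficients are bounded independently of $M$.

Let $K=\prod_vK_v\subset\GL_n(\widehat\Z)$, where $K_q=1+q^3\Mat_n(\Z_q)$ and
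\[
K_v=\{k\in\GL_n(\Z_v):\ kX_0\equiv X_0k \bmod M\},\qquad v\neq q.
\]
For $v\neq q$ the group $K_v$ contains $(\CO_0\otimes\Z_v)^\times$, so $\det K_v=\Z_v^\times$. Put $\Gamma=\GL_n(\Q)\cap K$. This is a torsion-free subgroup of $\SL_n(\Z)$.

\subsubsection{Test Functions}
Let $V=\Mat_n(\Q)$, with $\GL_n$ acting by conjugation, and put
\[
Q(X)=\tr X^2,\qquad B(X,W)=2\tr XW,\qquad m=n(n-1)/2.
\]
The form $Q$ has signature $(m+n,m)$. Let $L$ (resp. $\mathfrak J$) be the lattice of integral matrices which are strictly upper triangular (resp. upper triangular) modulo $q$. The dual of $L$ for $B$ is $L^*=(2q)^{-1}\mathfrak J$. For $b\in\{1,\dots,q-1\}^n$ let $W_b$ be the matrix whose only nonzero entries are
\[
(W_b)_{i+1,i}=b_i\quad(1\leq i<n),\qquad (W_b)_{1,n}=b_n/q.
\]
Then $\tr(W_b\lambda)\in\Z$ for $\lambda\in L$.

Let $\Omega$ be the completion of an algebraic closure of $\F_p((u))$. Fix compatible powers $u^x\in\Omega$ for $x\in\Q$, and a primitive $q$-th root of unity $\zeta\in\Omega$. A \textit{datum} is a pair $(a,\psi)$, with $a\in V$ and $\psi:L\to\Omega^\times$ a character, of one of the following two types:
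\begin{itemize}
\item[(I)] $a=X_0/M$ and $\psi(\lambda)=\zeta^{\tr(W_b\lambda)}$;
\item[(II)] $a=cX_0/M+W_b/(2q)$ and $\psi=1$, where $c$ is an integer prime to $M$.
\end{itemize}
In both cases every $X\in a+L^*$ satisfies
\begin{equation}\label{local}
\Q_v[X]\simeq E_0\otimes\Q_v\quad\text{for all }v\mid M,
\end{equation}
by (M1). In particular $X$ has distinct eigenvalues. Moreover $K$ stabilizes each coset $X+L\otimes\widehat\Z$ with $X\in a+L^*$. At odd $v\neq q$ this is the definition of $K_v$. At $2$ we use also that $K_2$ is trivial modulo $2$, by (M3) and the splitting of $2$ in $E_0$. At $q$ we use $a+L^*\subset q^{-2}\Mat_n(\Z_q)$.

A \textit{test function} for $(a,\psi)$ is a $\Gamma$-invariant function $\varphi:a+L^*\to\overline\F_p$ such that $\varphi(X+\lambda)=\psi(\lambda)\varphi(X)$ for $\lambda\in L$. In type (I) we shall use
\[
\varphi_b(X)=\mathbf 1_{X_0/M+L}(X)\cdot\zeta^{\tr(W_bX)},
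\]
where the exponent is read modulo $q$. In type (II) we shall use the characteristic functions $\mathbf 1_\mu$ of the cosets $\mu\in(a+L^*)/L$.

\subsubsection{Flats and the Boundary}
Let $\fX$ be the space of inner products on $\R^n$ up to scaling. It has dimension $m+n-1$. For $z\in\fX$ let $|\cdot|_z$ be the Hilbert--Schmidt norm on $V_\R$, and let $V_z^+$ be the space of $z$-self-adjoint matrices. Then
\begin{equation}\label{CS}
Q(W)=|W|_z^2\quad\text{and}\quad |B(W,\lambda)|\leq2\,Q(W)^{1/2}|\lambda|_z\qquad(W\in V_z^+,\ \lambda\in V_\R).
\end{equation}
The submanifold $Z=\{(z,W):W\in V_z^+\}$ of $\fX\times V_\R$ has codimension $m$. Fix an orientation of $\fX$ and a co-orientation of $Z$.

Let $X$ have distinct eigenvalues and put $D_X=\{z:X\in V_z^+\}$. This set is empty unless all eigenvalues are real. In that case it is the $(n-1)$-dimensional flat of inner products which make the eigenlines orthogonal. It is the transverse intersection of $Z$ with $\fX\times\{X\}$, because the bracket with $X$ maps $V_z^+$ onto the skew-adjoint matrices. Hence $D_X$ is oriented. A reflection of $\R^n$ acts with determinant $(-1)^{n-1}$ on the traceless symmetric matrices and also on the skew ones. Therefore the orientations of the flats are compatible with the action of the whole group $\GL_n(\R)$.

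Let $\overline\fX=\fX\sqcup\bigsqcup_Pe(P)$ be the Borel--Serre bordification \cite{BS73}, where $P$ runs over the proper rational parabolic subgroups. Let $\fn_P\subset V$ be the nilradical of $\Lie P$, so that $\Lie P=\fn_P^\perp$. The closure $\overline{e(P)}$ is the union of the $e(P')$ with $P'\subset P$. For such $P'$ one has $\fn_P\subset\fn_{P'}$, and horospherical coordinates for $P'$ show that
\begin{equation}\label{decay}
|\lambda|_z\to0\quad\text{for }\lambda\in\fn_P,\text{ as $z\in\fX$ tends to a point of }\overline{e(P)}.
\end{equation}
Let $\CP$ be the set of all $P$ other than the stabilizers of a line or of a hyperplane. It is empty if $n=2$. The set $\Delta=\bigsqcup_{P\in\CP}e(P)$ is closed and contains all corners. Put
\[
Y=\Gamma\backslash\fX,\qquad\overline Y=\Gamma\backslash\overline\fX,\qquad\Delta_Y=\Gamma\backslash\Delta,\qquad Y_1=\overline Y-\Delta_Y.
\]
Then $\overline Y$ is compact, and $Y_1$ is an oriented manifold with boundary.

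\begin{lemma}\label{avoid}
Let $(a,\psi)$ be a datum and let $P\in\CP$. Then there is $\lambda_P\in L\cap\fn_P$ such that $B(a,\lambda_P)\notin\Z$.
\end{lemma}

\begin{proof}
Otherwise $r\mid\tr(X_0\lambda)$ for all $\lambda\in L\cap\fn_P$. Then $X_0$ preserves the reduction modulo $r$ of the flag of $P$. Modulo $r$ the polynomial $f_1$ is irreducible and prime to $x$. So the only proper nonzero $X_0$-stable subspaces of $\F_r^n$ are a line and a complementary hyperplane. The flag must consist of just one of them, contrary to $P\in\CP$.
\end{proof}

Thus $|B(X,\lambda_P)|$ is bounded away from zero on $a+L^*$. By \eqref{CS} and \eqref{decay}, the flats $D_X$ with $X\in a+L^*$ and $Q(X)$ bounded form a locally finite family in $\fX$, and the closure of their union does not meet $\Delta$. The nonempty ones fall into finitely many $\Gamma$-orbits, since only finitely many characteristic polynomials occur. Let $\Gamma_X$ be the centralizer of $X$ in $\Gamma$. The proper co-oriented immersion of $Z_X=\Gamma_X\backslash D_X$ into $Y$ then defines a class
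\[
[Z_X]\in H^m(Y\cup\Delta_Y,\Delta_Y;\F_p)=H^m(\overline Y,\Delta_Y;\F_p)=H_c^m(Y_1;\F_p).
\]
For a test function $\varphi$ and a class $\kappa\in H^{n-1}(Y_1,\partial Y_1;\F_p)$ we set
\begin{align*}
\Theta(\varphi)&=\sum_{X\in\Gamma\backslash(a+L^*)}\varphi(X)\,[Z_X]\,u^{Q(X)}\in H^m(\overline Y,\Delta_Y;\Omega),\\
J_\kappa(\varphi)&=\sum_{X\in\Gamma\backslash(a+L^*)}\varphi(X)\,\kappa(X)\,u^{Q(X)}\in\Omega,
\end{align*}
where $\kappa(X)\in\F_p$ is the Poincar\'e--Lefschetz pairing of $[Z_X]$ with $\kappa$. Suppose that $Z_X$ is compact, or extends to a compact immersed manifold whose boundary lies on $\partial Y_1$, transversally. Then $\kappa(X)$ is the value of $\kappa$ on its fundamental class, up to a sign which depends only on $n$.

The goal of this section is the following result.

\begin{thmx}\label{C}
Let $\kappa\in H^{n-1}(Y_1,\partial Y_1;\F_p)$, and suppose that $J_\kappa(\varphi_b)\neq0$ for some $b$. Then there are a datum $(a,1)$ of type \textup{(II)} and a coset $\mu\in(a+L^*)/L$ such that $J_\kappa(\mathbf 1_\mu)\neq0$.
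\end{thmx}

\subsection{An Algebraic Construction}\label{alg}
Triangulate $\overline Y$ compatibly with its strata, subdivide barycentrically, and lift to $\overline\fX$. The simplices are then ordered $\Gamma$-invariantly, and $\partial\overline\fX$ and $\Delta$ are full subcomplexes. The simplices contained in $\fX\cup\Delta$ form an equivariant deformation retract of the complement of a closed subset of $\partial\overline\fX$. So they compute the cohomology of $(\overline Y,\Delta_Y)$. Likewise the simplices contained in $\fX$ form a deformation retract of $\fX$, which is connected.

Let $\CS$ be the set of simplices contained in $\fX\cup\Delta$ but not in $\Delta$. To $\sigma\in\CS$ we attach a sublattice $L_\sigma$ of $L$. If $\sigma\subset\fX$, put $L_\sigma=L$. Otherwise $\sigma\cap\Delta$ is a face of $\sigma$, whose interior lies in a single $e(P)$ with $P\in\CP$, and we put $L_\sigma=L\cap\fn_P$. If $\sigma'\in\CS$ is a face of $\sigma$, then $L_\sigma\subset L_{\sigma'}$.

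Let $\CE$ be the Tate curve over $\Omega$, so that $\CE(\Omega)=\Omega^\times/u^\Z$. Put $A=\CE\otimes L$ and $A_\sigma=\CE\otimes L_\sigma\subset A$. Let $\mathcal B$ be the line bundle $\mathrm{sum}^*\CO(0)\otimes\mathrm{pr}_1^*\CO(0)^{-1}\otimes\mathrm{pr}_2^*\CO(0)^{-1}$ on $\CE\times\CE$. In terms of a basis $(\lambda_i)$ of $L$, put
\[
\CL=\bigotimes_{i,j}(\mathrm{pr}_i,\mathrm{pr}_j)^*\mathcal B^{\otimes\tr(\lambda_i\lambda_j)}.
\]
Since $\mathcal B$ is biadditive, the class of $\CL$ depends only on the trace form. So it is $\Gamma$-invariant, and it is trivial on $\CE\otimes(L\cap\fn_P)$.

To a datum $(a,\psi)$ we attach the homomorphism
\begin{equation}\label{xi}
\xi:L\to\CE(\Omega),\qquad\xi(\lambda)=u^{B(a,\lambda)}\psi(\lambda)\bmod u^\Z.
\end{equation}
It is $\Gamma$-invariant. By Lemma \ref{avoid} it is nonzero on $L\cap\fn_P$ for every $P\in\CP$. Let $\CL_\xi$ be the twist of $\CL$ by $\xi\in\Hom(L,\CE(\Omega))=\Pic^0(A)$, rigidified at the origin. It has a unique $\Gamma$-linearization which respects the rigidification.

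Let $C(A_\sigma,\CL_\xi)$ be the complex of global sections of the Godement resolution of $\CL_\xi|_{A_\sigma}$. Define
\[
\CT_\xi=\Tot\Big(\prod_{\sigma\in\CS}C(A_\sigma,\CL_\xi)\Big)^\Gamma.
\]
Here the second grading is $\dim\sigma$, and the second differential is the alternating sum of the restrictions from the faces of $\sigma$ which belong to $\CS$. Restriction to the origin of each $A_\sigma$ gives an $\Omega$-linear map
\[
\ev_\xi:H^m(\CT_\xi)\longrightarrow H^m(\overline Y,\Delta_Y;\Omega).
\]
Both $\CT_\xi$ and $\ev_\xi$ depend only on the algebraic pair $(\CE,\xi)$. They make no use of the topology of $\Omega$.

\begin{lemma}\label{dim}
One has $\dim_\Omega H^m(\CT_\xi)\leq[L^*:L]$.
\end{lemma}

\begin{proof}
If $\sigma$ meets $\Delta$, then $\CL_\xi|_{A_\sigma}$ is a nontrivial element of $\Pic^0(A_\sigma)$, so all its cohomology vanishes \cite[\S8]{Mum70}. Hence the subcomplex of $\CT_\xi$ supported on these simplices is acyclic, and we may restrict to the simplices in $\fX$.

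The isogeny $A\to A^\vee$ attached to $\CL_\xi$ is induced by $L\subset L^*$, and $Q$ has $m$ negative squares. By the Riemann--Roch and index theorems \cite[\S16]{Mum70}, the group $H^j(A,\CL_\xi)$ vanishes for $j\neq m$ and has dimension $[L^*:L]$ for $j=m$. The simplices in $\fX$ form a connected complex, so the spectral sequence of the double complex gives $H^m(\CT_\xi)\simeq H^m(A,\CL_\xi)^\Gamma$.
\end{proof}

\subsection{Expansion on the Tate Curve}
We use the rigid analytic uniformization of $A$ and of its line bundles; see \cite[Chapters 4--6]{FvdP04}. Let $T$ be the analytic torus $\mathbb G_m\otimes L$, with characters $t\mapsto t^\nu$ for $\nu\in L^*$. For $\lambda\in L$ the point $u^\lambda\in T$ is given by $\nu\mapsto u^{B(\nu,\lambda)}$. Then $A^{\mathrm{an}}=T/u^L$, and $\CL_\xi$ is the quotient of the trivial bundle by the action
\[
(\lambda\cdot F)(t)=\psi(\lambda)\,u^{Q(\lambda)+B(a,\lambda)}\,t^\lambda\,F(u^\lambda t).
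\]
This formula also fixes the sign in the identification of $\Pic^0(A)$ used above. Every function in $\CO(T)$ is a convergent series in the monomials
\[
\vartheta_X=u^{Q(X)}t^{X-a},\qquad X\in a+L^*.
\]
The actions of $\lambda\in L$ and $\gamma\in\Gamma$ are
\begin{equation}\label{act}
\lambda\cdot\vartheta_X=\psi(\lambda)\vartheta_{X+\lambda},\qquad\gamma\cdot\vartheta_X=\vartheta_{\gamma X\gamma^{-1}}.
\end{equation}
The first formula is a direct computation. The second defines a linearization which preserves the value at $t=1$, so it is the linearization of Section \ref{alg}.

Let $T_\sigma=\mathbb G_m\otimes L_\sigma$. This space is quasi-Stein, so its higher coherent cohomology vanishes. The singular chain complex $S_\bullet(L_\sigma\otimes\R)$ is a free resolution of $\Z$ over $\Z[L_\sigma]$. Therefore rigid GAGA and descent along $T_\sigma\to A_\sigma^{\mathrm{an}}$ give a chain of quasi-isomorphisms between $C(A_\sigma,\CL_\xi)$ and
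\begin{equation}\label{model}
\Hom_{L_\sigma}\big(S_\bullet(L_\sigma\otimes\R),\CO(T_\sigma)\big).
\end{equation}
It is natural for $\Gamma$ and for inclusions of sublattices, including the zero lattice. So we may compute $\CT_\xi$ with \eqref{model}. In this model $\ev_\xi$ is evaluation on the $0$-simplex $0$ and at the point $t=1$.

Consider the subspace
\[
\mathcal W=(\fX\times V_\R)\cup\bigcup_{P\in\CP}e(P)\times\big(V_\R-(\Lie P)_\R\big)
\]
of $\overline\fX\times V_\R$. By \eqref{CS} and \eqref{decay}, the set $Z$ is closed in $\mathcal W$. The group $\Gamma$ acts freely and properly. By excision on the quotient, the Thom class of $Z$ is represented by a $\Gamma$-invariant integral singular $m$-cocycle $\tau$ on $\mathcal W$, which vanishes on all simplices that miss $Z$.

Let $\varphi$ be a test function. For $\sigma\in\CS$ and a singular simplex $\beta$ in $L_\sigma\otimes\R$ with $\dim\sigma+\dim\beta=m$, put
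\begin{equation}\label{cocycle}
\theta_\varphi(\sigma)(\beta)=\sum_{X\in a+L^*}\varphi(X)\,\tau\big(\sigma\times(X-\beta)\big)\,\vartheta_X|_{T_\sigma}.
\end{equation}
The product chain lies in $\mathcal W$. Indeed, if $L_\sigma=L\cap\fn_P$, then $\sigma\cap\Delta\subset\overline{e(P)}$, and $X+(\fn_P)_\R$ misses $(\Lie P)_\R$ by Lemma \ref{avoid}.

\begin{lemma}\label{conv}
The series \eqref{cocycle} converges in $\CO(T_\sigma)$. It defines a class $\theta_\varphi\in H^m(\CT_\xi)$, and $\ev_\xi(\theta_\varphi)=\Theta(\varphi)$.
\end{lemma}

\begin{proof}
Fix $\sigma$ and $\beta$. Let $\|X\|$ be the maximum of $|B(X,\lambda)|$ as $\lambda$ runs over a basis of $L_\sigma$. The exponent of $t$ in $\vartheta_X|_{T_\sigma}$ has size $O(\|X\|+1)$.

If $X$ contributes to \eqref{cocycle}, then $W=X-U$ lies in $V_z^+$ for some $z\in\sigma\cap\fX$ and some $U$ in the image of $\beta$. For fixed $\lambda\in L_\sigma$ the function $|\lambda|_z$ is bounded on $\sigma\cap\fX$, by compactness and \eqref{decay}. So \eqref{CS} gives $\|W\|^2\ll Q(W)$. Also $\|W\|=\|X\|+O(1)$ and $Q(W)=Q(X)+O(\|X\|+1)$. Hence
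\begin{equation}\label{growth}
Q(X)\geq c_1\|X\|^2-c_2
\end{equation}
for all contributing $X$, where $c_1,c_2>0$ are constants.

We next show that only finitely many contributing $X$ have $Q(X)$ below a given bound. For these $X$, the quantities $\|X\|$ and $Q(W)$ are bounded by \eqref{growth}. If $L_\sigma=L$ this bounds $X$. If $L_\sigma=L\cap\fn_P$, then $B(W,\lambda_P)=B(X,\lambda_P)$ is bounded away from zero. By \eqref{CS} so is $|\lambda_P|_z$, and by \eqref{decay} the point $z$ stays in a compact subset of $\fX$. Since $|W|_z^2=Q(W)$, this bounds $W$ and hence $X$. This finiteness and \eqref{growth} give convergence on every polyannulus in $T_\sigma$.

By \eqref{act}, the map $\theta_\varphi(\sigma)$ is $L_\sigma$-equivariant and the family $\theta_\varphi$ is $\Gamma$-invariant. It is a cocycle for the total differential by the Leibniz rule, because $\tau$ is a cocycle. Here a face of $\sigma$ which lies in $\Delta$ contributes nothing, as the corresponding chain misses $Z$. Finally, $\ev_\xi(\theta_\varphi)$ is the class of
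\[
\sigma\longmapsto\sum_X\varphi(X)\,\tau(\sigma\times X)\,u^{Q(X)}.
\]
The pullback of $\tau$ by $z\mapsto(z,X)$ is a Thom cocycle of $D_X$, so this class is $\Theta(\varphi)$.
\end{proof}

\begin{lemma}\label{span}
For a datum of type \textup{(II)}, the classes $\theta_{\mathbf 1_\mu}$ with $\mu\in(a+L^*)/L$ span $H^m(\CT_\xi)$.
\end{lemma}

\begin{proof}
By Lemma \ref{dim} it suffices to show that they are linearly independent. Fix a vertex $z_0\in\fX$. Let $L^-$ be the lattice of skew-symmetric matrices in $L$, which is negative definite of rank $m$. For $X_1\in a+L^*$ consider the linear form
\[
\CO(T)\to\Omega,\qquad\sum_Xc_X\vartheta_X\longmapsto\sum_{X\in X_1+L^-}c_X.
\]
The sum converges, because $c_Xu^{Q(X)}\to0$ and $Q(X)\to-\infty$ on $X_1+L^-$. The form is $L^-$-invariant, because $\psi=1$. Restricting to $z_0$ and to $L^-$, we obtain a map
\[
H^m(\CT_\xi)\to H^m(L,\CO(T))\to H^m(L^-,\Omega)\simeq\Omega.
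\]
By \eqref{cocycle} it sends $\theta_\varphi$ to $\pm\varphi(X_1)$ times the value of $\tau$ on the locally finite cycle $\{z_0\}\times(X_1+L^-\otimes\R)$. This value is $\pm1$, because $V_\R=V_{z_0}^+\oplus(L^-\otimes\R)$. Letting $X_1$ run over representatives of the cosets $\mu$ proves the independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The $j$-invariant of $\CE$ is transcendental over $\F_p$. Choose a model of $\CE$ over $k_0=\overline\F_p(j)$. By Igusa's theorem \cite{Igu59}, for $N$ prime to $p$ the image of the absolute Galois group of $k_0$ in $\SL_2(\Z/N)$, acting on $\CE[N]$, maps onto $\SL_2(\Z/N)/\{\pm1\}$. The image is therefore all of $\SL_2(\Z/N)$, since $-1$ is a square in this group.

Let $M'$ be the prime-to-$p$ part of $M$, and take $N=qM'$. We obtain an abstract automorphism $g$ of $\Omega$ over $k_0$ which fixes $\CE[M']$ and sends the point $\zeta\in\CE[q]$ to the point $u^{1/q}$. Each group $\CE(\Omega)[p^k]$ is cyclic, generated by $u^{1/p^k}$. Hence $g$ sends the point $u^{1/M}$ to $u^{c/M}$ for some $c$ prime to $M$.

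Let $\xi$ belong to the datum of type (I) with parameter $b$. By \eqref{xi},
\[
g(\xi(\lambda))=u^{cB(X_0,\lambda)/M+\tr(W_b\lambda)/q}\bmod u^\Z.
\]
So $\xi'=g\circ\xi$ belongs to the datum of type (II) with parameters $b$ and $c$. The construction in Section \ref{alg} is algebraic. Hence $g$ induces a semilinear bijection $H^m(\CT_\xi)\to H^m(\CT_{\xi'})$, which intertwines $\ev_\xi$ and $\ev_{\xi'}$, with $g$ acting on the coefficients of $H^m(\overline Y,\Delta_Y;\Omega)$.

By Lemma \ref{conv} and the hypothesis, $\kappa$ pairs nontrivially with the image of $\ev_\xi$. Since $\kappa$ has coefficients in $\F_p$, it also pairs nontrivially with the image of $\ev_{\xi'}$. By Lemmas \ref{conv} and \ref{span}, this image is spanned by the classes $\Theta(\mathbf 1_\mu)$.
\end{proof}

\section{Contributions from the Two Kinds of Orbits}\label{orbits}
We keep the notation of Section \ref{notation}. In this section we prove the inductive step.

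\begin{thmx}\label{D}
Suppose that $h_{E'}R_\chi(E')\neq0$ in $\F_p$. Then there is a totally real field $E$ of degree $n$, totally ramified at $q$, such that $E\otimes\Q_v\simeq(E'\times\Q)\otimes\Q_v$ for all $v\in\Sigma\cup\{2,\ell\}$, and such that $h_ER_\chi(E)\neq0$ in $\F_p$.
\end{thmx}

\subsection{The Tame Class}
Write $\CO_0/\ell=\F_\ell^n$ as a ring, the last factor coming from $\Z$. By (M3), reduction modulo $\ell$ is a homomorphism $K\to(\F_\ell^\times)^n$. Composing its coordinates with $\chi$, we get homomorphisms
\[
\chi_1,\dots,\chi_n:K\longrightarrow\F_p.
\]
Their sum vanishes on $\Gamma$. We view them in $H^1(Y_1;\F_p)$, where the cup product is alternating because $p$ is odd. Thus, up to sign, the class
\[
\kappa_0=\chi_1\cup\dots\cup\chi_{n-2}\cup\chi_n
\]
is the product of any $n-1$ of them. We now lift $\kappa_0$ to a relative class.

A component of $\partial Y_1$ has the form $\Gamma_P\backslash e(P)$, where $\Gamma_P=\Gamma\cap P$ and $e(P)$ is contractible. Here $P$ is the stabilizer of the line spanned by a primitive vector $\mathbf x\in\Z^n$, or of the kernel of a primitive linear form $\mathbf y$. As $\Gamma$ is trivial modulo $q$, the group $\Gamma_P$ fixes $\mathbf x$ (resp. $\mathbf y$). Some coordinate of $\mathbf x$ (resp. $\mathbf y$) in $\F_\ell^n$ is nonzero, and the corresponding $\chi_i$ vanishes on $\Gamma_P$. Hence $\kappa_0$ vanishes on every component of $\partial Y_1$.

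Call $e(P)$ \textit{special} if $\mathbf x\equiv xe_n$, resp. $\mathbf y\equiv ye_n^*$, modulo $\ell$ for some scalar $x$, resp. $y$. On the special faces define a locally constant function $s$ by
\[
s=\chi(x),\qquad\text{resp.}\qquad s=-\chi(y).
\]
This is well defined: $\chi(-1)=0$, and for $n=2$ the two cases exclude each other. One has $s(\gamma z)=s(z)+\chi_n(\gamma)$ for $\gamma\in\Gamma$. Extend $s$ to an arbitrary function on $\overline\fX$ with the same property, viewed as a singular $0$-cochain. Its coboundary defines a lift
\[
\widetilde\chi_n\in H^1(Y_1,\partial';\F_p)
\]
of $\chi_n$, where $\partial'$ is the union of the special components. The class $\chi_1\cup\dots\cup\chi_{n-2}\cup\widetilde\chi_n$ vanishes on the remaining components of $\partial Y_1$. So it lifts to a class
\[
\kappa\in H^{n-1}(Y_1,\partial Y_1;\F_p).
\]
We fix such a lift from now on.

\subsection{Contributions from Elliptic Orbits}

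\begin{prop}\label{ell}
Let $(a,1)$ be a datum of type \textup{(II)}, and suppose that $J_\kappa(\mathbf 1_\mu)\neq0$ for a coset $\mu\in(a+L^*)/L$. Then for some $X\in\mu$ the algebra $E=\Q[X]$ is a field with all the properties listed in Theorem \ref{D}.
\end{prop}

\begin{proof}
Let $(\Lambda_j^\circ)_{j\in\Z}$ be the chain of lattices in $\Q_q^n$ stabilized by $\mathfrak J$, with $\Lambda_0^\circ=\Z_q^n$ and $\Lambda_{j+n}^\circ=q\Lambda_j^\circ$. Then $W_b\Lambda^\circ_{j+1}=\Lambda^\circ_j$. For $X\in\mu$ we have $2qX\in W_b+\mathfrak J\otimes\Z_q$, so $2qX$ also maps $\Lambda^\circ_{j+1}$ onto $\Lambda^\circ_j$ for all $j$. Hence its eigenvalues have $q$-adic valuation $-1/n$. It follows that $E=\Q[X]$ is a field of degree $n$, totally ramified at $q$. Its completions at the primes dividing $M$ are given by \eqref{local}. If $E$ is not totally real, then $\kappa(X)=0$.

Suppose that $E$ is totally real. Then $\Gamma_X=E^\times\cap K$ has finite index in $\CO_E^\times$, and $Z_X$ is a compact torus with fundamental group $\Gamma_X$. By the Brauer--Nesbitt theorem, the $n$ characters by which $\Gamma_X$ acts on $\F_\ell^n$ are the reductions modulo the $n$ primes of $E$ above $\ell$. Therefore
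\begin{equation}\label{period}
\kappa(X)=\pm[\CO_E^\times:\pm\Gamma_X]\,R_\chi(E).
\end{equation}

Since $K$ stabilizes the closure of $\mu$, the set $\mu$ is a disjoint union of sets
\[
\mathcal G(X)=\{X'\in V:\ X'\text{ is conjugate to $X$ under }K\}.
\]
Every $X'\in\mathcal G(X)$ is of the form $g^{-1}Xg$, where $g\in\GL_n(\Q)$ and $g=tk$ with $t\in\A_{E,f}^\times$ and $k\in K$. Conjugation by $g$ maps $\Gamma_X$ onto $\Gamma_{X'}$. On $\Gamma_X$ it agrees with conjugation by $k$, so it preserves the $\chi_i$. It also preserves the orientations of the flats. Thus $\kappa(X')=\kappa(X)$.

By strong approximation for $\SL_n$, the map $X'\mapsto t$ identifies $\Gamma\backslash\mathcal G(X)$ with the kernel of
\[
\det:\ E^\times\backslash\A_{E,f}^\times/(\A_{E,f}^\times\cap K)\longrightarrow\Q^\times\backslash\A_f^\times/\det K.
\]
The source surjects onto the class group of $E$. The order of the target divides $(q-1)q^2$, which is prime to $p$ by \eqref{q}. So if $p\mid h_E$, then $p$ divides the cardinality of $\Gamma\backslash\mathcal G(X)$. Together with \eqref{period}, this shows that $\mathcal G(X)$ contributes zero to $J_\kappa(\mathbf 1_\mu)$ unless $h_ER_\chi(E)\neq0$.
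\end{proof}

\subsection{Contributions from Reducible Orbits}

\begin{prop}\label{red}
The coefficient of $u^{Q(X_0/M)}$ in $\sum_bJ_\kappa(\varphi_b)$ is equal to
\[
\pm\frac d4\,(q-1)^2\,\chi(q)\,h_{E'}R_\chi(E'),
\]
where $d$ is an integer prime to $p$.
\end{prop}

\begin{proof}
Let $\CX$ be the set of $X\in L$ with characteristic polynomial $f_0$ such that $X\equiv X_0\bmod M$. We rescale by $M$, which does not change the flats. By (M4), the coefficient is
\begin{equation}\label{coef}
\sum_{X\in\Gamma\backslash\CX}w(X)\,\kappa(X/M),\qquad\text{where }w(X)=\sum_b\zeta^{\tr(W_bX/M)}.
\end{equation}
The $n$ maps $\Lambda^\circ_j/\Lambda^\circ_{j+1}\to\Lambda^\circ_{j+1}/\Lambda^\circ_{j+2}$, $j\bmod n$, induced by $X\in L$ are given by the entries $X_{i,i+1}$ and $X_{n,1}/q$ modulo $q$. If exactly $i$ of these maps vanish, then
\begin{equation}\label{weight}
w(X)=(-1)^{n-i}(q-1)^i.
\end{equation}

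\smallskip
\textit{Step 1: the periods.}
Let $X\in\CX$. For each $v\neq q$, the matrix $X$ is conjugate to $X_0$ under $K_v$. For $v\mid M$ this follows from (M2), because the conjugating element commutes with $X_0$ modulo $M$. For the other $v$ it holds because $\Z_v[X_0]$ is a maximal order.

Let $\mathbf x$ be a primitive vector in the kernel of $X$, and let $\mathbf y$ be a primitive linear form vanishing on the image of $X$. By the preceding paragraph,
\[
|\mathbf y(\mathbf x)|=[\Z^n:\Z\mathbf x\oplus(\Z^n\cap\ker\mathbf y)]=q^{\delta(X)}
\]
for an integer $\delta(X)\geq0$. Also $\mathbf x\equiv xe_n$ and $\mathbf y\equiv ye_n^*$ modulo $\ell$, by (M3). So both faces are special, and the values of $s$ on them differ by
\[
\chi(xy)=\chi(\mathbf y(\mathbf x))=\delta(X)\chi(q).
\]

Write $X=g^{-1}X_0g$ with $g\in\GL_n(\Q)$, and put $U_X=g\Gamma_Xg^{-1}$. This is a torsion-free subgroup of finite index in $\CO_{E'}^\times\times\{1\}$. Thus $Z_X$ is the product of an $(n-2)$-dimensional torus and a line. The line is an orbit of the positive real scalars in the factor $\Q$ of $E_0$. It runs transversally into the faces of $\mathbf x$ and $\mathbf y$. So $Z_X$ extends to a compact cylinder with boundary in $\partial'$. On this cylinder $\widetilde\chi_n$ is $\delta(X)\chi(q)$ times the class of the interval directed towards the face of $\mathbf x$.

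It remains to evaluate $\chi_1\cup\dots\cup\chi_{n-2}$ on the torus. We have $g\in(E_0\otimes\Q_\ell)^\times K_\ell$. So $\chi_1,\dots,\chi_{n-2}$ become on $U_X$ the characters given by $n-2$ fixed primes of $E'$ above $\ell$. Moreover $g$ maps $D_X$ to $D_{X_0}$, respecting the orientation and the two ends. Since $[\CO_0^\times:U_X]=4[\CO_{E'}^\times:\pm U_X]$, we obtain
\begin{equation}\label{cyl}
\kappa(X/M)=\pm\tfrac14\,\chi(q)R_\chi(E')\cdot\delta(X)\,[\CO_0^\times:U_X],
\end{equation}
where the sign does not depend on $X$.

\smallskip
\textit{Step 2: the orbits.}
Let $K'$ be obtained from $K$ by replacing $K_q$ with the Iwahori subgroup $(\mathfrak J\otimes\Z_q)^\times$, and let $\Gamma'=\GL_n(\Q)\cap K'$. The subgroup $\Gamma$ is normal in $\Gamma'$. Its index $d$ divides a power of $q(q-1)$, so it is prime to $p$. The group $\Gamma'$ preserves $\CX$, $w$ and $\delta$. Define $U'_X\subset\CO_0^\times$ as above, using $\Gamma'$. The $\Gamma'$-orbit of $X$ splits into $d/[U'_X:U_X]$ orbits under $\Gamma$. Hence
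\begin{equation}\label{mass1}
\sum_{X\in\Gamma\backslash\CX}w(X)\delta(X)[\CO_0^\times:U_X]=d\sum_{X\in\Gamma'\backslash\CX}w(X)\delta(X)[\CO_0^\times:U'_X].
\end{equation}

Since $\det K'=\widehat\Z^\times$, one has $\GL_n(\A_f)=\GL_n(\Q)K'$. So $\Gamma'\backslash\CX$ is in bijection with the set of $E_0^\times$-orbits on
\[
\mathcal H=\{g\in\GL_n(\A_f):\ g^{-1}X_0g\in X_0+M(L\otimes\widehat\Z)\}/K',
\]
and $U'_X$ is the stabilizer of the corresponding point. For $v\neq q$ the $v$-component of $\mathcal H$ is $(E_0\otimes\Q_v)^\times/(\CO_0\otimes\Z_v)^\times$, by the argument at the start of Step 1. The $q$-component is the set of lattice chains $(\Lambda_j)_{j\in\Z}$ in $E_0\otimes\Q_q$ such that
\[
[\Lambda_j:\Lambda_{j+1}]=q,\qquad\Lambda_{j+n}=q\Lambda_j,\qquad X_0\Lambda_j\subset\Lambda_{j+1}.
\]
The functions $w$ and $\delta$ depend only on this chain, and they are invariant under $(E_0\otimes\Q_q)^\times$.

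Map $\mathcal H$ to the group of fractional ideals of $\CO_0$ by $g\mapsto\CO_0\cdot g\widehat\Z^n$. This map is equivariant for the finite ideles of $E_0$. Its fibre over $\CO_0$ is the set $\mathcal C$ of chains with $\CO_0\Lambda_0=\CO_0\otimes\Z_q$. The index $[\CO_0^\times:U_X']$ is the size of an $\CO_0^\times$-orbit in a fibre. So the right side of \eqref{mass1} equals
\begin{equation}\label{mass2}
d\,h_{E'}\sum_{\Lambda\in\mathcal C}w(\Lambda)\delta(\Lambda).
\end{equation}

\begin{claim}\label{chain}
One has $\sum_{\Lambda\in\mathcal C}w(\Lambda)\delta(\Lambda)=(-1)^{n-1}(q-1)^2$.
\end{claim}

Combining Claim \ref{chain} with \eqref{coef}, \eqref{cyl}, \eqref{mass1} and \eqref{mass2} proves Proposition \ref{red}.
\end{proof}

\begin{proof}[Proof of Claim \ref{chain}]
We have $\CO_0\otimes\Z_q=\Z_q[\alpha]\times\Z_q$, with radical $\mathfrak r=\alpha\Z_q[\alpha]\times q\Z_q$. As $f_1(0)$ has valuation one, the order $R=\Z_q[X_0]$ is the inverse image of the diagonal in $(\CO_0\otimes\Z_q)/\mathfrak r=\F_q\times\F_q$.

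Let $\Lambda\in\mathcal C$. Then $\Lambda_0$ is an $R$-module, so it contains $\mathfrak r\Lambda_0=\mathfrak r$. The subspace $\Lambda_0/\mathfrak r$ of $\F_q\times\F_q$ surjects onto both factors. If it is the whole space, then $\delta(\Lambda)=0$. Otherwise it is one of $q-1$ lines. In that case $\Lambda_0\simeq R$ and $\delta(\Lambda)=1$.

For each of these $q-1$ lattices, $\Lambda_0/q\Lambda_0\simeq\F_q[x]/(x^n)$ has exactly one $X_0$-stable complete flag. So $\Lambda_0$ extends to exactly one chain in $\mathcal C$. The first $n-1$ maps induced by $X_0$ on the graded pieces are nonzero. The last one is zero, because $X_0$ is not invertible. Thus $w(\Lambda)=(-1)^{n-1}(q-1)$ by \eqref{weight}, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By \eqref{q} and Proposition \ref{red}, we have $J_\kappa(\varphi_b)\neq0$ for at least one $b$. Theorem \ref{C} gives a datum of type (II) and a coset $\mu$ with $J_\kappa(\mathbf 1_\mu)\neq0$. Proposition \ref{ell} then provides the field $E$.
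\end{proof}

\begin{remark}
The condition $q\not\equiv1\pmod p$ cannot be dropped in general. If $p\mid n$ and a prime $q\equiv1\pmod p$ is totally ramified in an $S_n$-field $E$, then the subfield of degree $p$ of $\Q(\mu_q)$ generates an unramified extension of $E$ by Abhyankar's lemma. So $p\mid h_E$.
\end{remark}

\section{Proof of the Main Theorems}\label{final}
We first record what condition \eqref{reg} gives. The second part below is a version of Mazur's Eisenstein descent \cite[Chapter III]{Maz77}; for real quadratic fields compare \cite{LW23}.

\begin{prop}\label{descent}
Let $p$ be an odd prime and $\ell\equiv1\pmod p$ a prime. Let $E$ be a totally real field in which $\ell$ splits completely and which satisfies \eqref{reg}.
\begin{enumerate}
\item[(i)] The maximal pro-$p$ extension of $E$ unramified outside $\ell$ is cyclic and contained in $E(\mu_\ell)$.
\item[(ii)] Suppose that $p$ splits completely in $E$. Let $f$ be a newform of weight $2$ on $\Gamma_0(\ell)$, and suppose that $a_v(f)\equiv1+v\pmod\fm$ for all primes $v\neq\ell$, where $\fm$ is a prime above $p$ of the coefficient field. Then the abelian variety $A_f$ has finitely many points over $E$.
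\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $p^e$ be the exact power of $p$ dividing $\ell-1$, and let $n=[E:\Q]$. As $p\nmid h_E$, the $p$-part of the ray class group of modulus $\ell$ is the quotient of $(\CO_E/\ell)^\times\otimes\Z_p\simeq(\Z/p^e)^n$ by the image of the units. This image lies in the subgroup where the coordinates sum to zero. It equals that subgroup by Nakayama's lemma, since $R_\chi(E)\neq0$. So the quotient is cyclic of order $p^e$, and it corresponds to the maximal $p$-subextension of $E(\mu_\ell)/E$. A pro-$p$ group with cyclic abelianization is cyclic, so (i) follows.

(ii) Let $\CO$ be the ring of integers of the coefficient field, and put $k=\CO/\fm$. We may replace $A_f$ by an isogenous variety $A$ on which $\CO$ acts. By Ribet's lemma \cite[Proposition 2.1]{Rib76} we may choose $A$ so that there is a non-split exact sequence of Galois modules over $\Q$
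\begin{equation}\label{ext}
0\to k\to A[\fm]\to k(1)\to0.
\end{equation}

At $p$ the module $A[\fm]$ comes from a finite flat group scheme over $\Z_p$. As $p$ is odd, the closure of $k$ is \'etale and the quotient is multiplicative, by Raynaud's uniqueness theorem \cite{Ray74}. So the connected component splits \eqref{ext} over $\Z_p$.

It follows that $A[\fm]$ is ramified at $\ell$. Otherwise \eqref{ext} would give a nontrivial unramified abelian $p$-extension of $\Q(\mu_p)$, on whose group $\mathrm{Gal}(\Q(\mu_p)/\Q)$ acts by the inverse of the cyclotomic character. For $p\geq5$ this contradicts Herbrand's theorem \cite[Theorem 6.17]{Was97}, as $B_2=1/6$. For $p=3$ the field $\Q(\mu_3)$ has class number one.

At $\ell$ the variety $A$ is uniformized by a torus $\mathbb T$, on whose character group Frobenius acts by $a_\ell(f)=\pm1$. The $k$-line $\mathbb T[\fm]$ is unramified, so it is the submodule $k$ in \eqref{ext}. Hence $a_\ell(f)\ell\equiv1\pmod p$, and $\mathbb T$ is split. Let $A'=A/A[\fm]$. Every point of $A'(\Q_\ell)$ comes from a $\Q_\ell$-point of the split torus $\mathbb T/\mathbb T[\fm]$. So the Kummer image of $A'(\Q_\ell)$ in $H^1(\Q_\ell,A[\fm])$ maps to zero in $H^1(\Q_\ell,k(1))$.

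Now let $\eta\in H^1(E,A[\fm])$ belong to the Selmer group of $A\to A'$. Its image in $H^1(E,k(1))=E^\times\otimes k$ is locally trivial at the primes above $\ell$. It has trivial valuation at all other finite primes, because it is flat above $p$ and unramified elsewhere. As $p\nmid h_E$, this image lies in $\CO_E^\times\otimes k$. As $R_\chi(E)\neq0$, it is zero. Thus $\eta$ comes from $H^1(E,k)$, that is, from a homomorphism from the absolute Galois group of $E$ to $k$. This homomorphism is unramified outside $p\ell$, and it is unramified above $p$ by the splitting of \eqref{ext} over $\Z_p$. By (i), the Selmer group has dimension at most one over $k$.

On the other hand, since $A'\simeq A\otimes_\CO\fm^{-1}$, the Selmer group contains a subspace of dimension
\[
\dim_kA(E)/\fm A(E)=\operatorname{rank}_\CO A(E)+\dim_kA(E)[\fm].
\]
The last term is at least one by \eqref{ext}. Hence $A(E)$ has rank zero.
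\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $S$ contains $2$ and $\ell$. By Dirichlet's theorem, infinitely many primes $q\notin S$ satisfy \eqref{q}. Fix one. We construct by induction totally real $S_j$-fields $E_j$, $1\leq j\leq n$, which satisfy \eqref{reg}, are totally ramified at $q$, and are completely split at the primes in $S$. Take $E_1=\Q$.

Given $E_{j-1}$, apply Theorem \ref{D} in degree $j$ with $E'=E_{j-1}$. For $j=2$ take $\Sigma=S$. For $j\geq3$ let $\Sigma$ consist of $S$ and two further primes, unramified in $E_{j-1}$, whose Frobenius elements in $S_{j-1}$ are a $(j-1)$-cycle and a transposition. The resulting field $E_j$ satisfies \eqref{reg} and has the required behaviour at $q$ and $S$. For $j\geq3$, the Galois group of its closure is transitive and contains a $(j-1)$-cycle, so it is doubly transitive. It also contains a transposition, so it is $S_j$.

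The prime $q$ ramifies in $E_n$, so we obtain infinitely many fields as $q$ varies. The last assertion of Theorem \ref{B} is Proposition \ref{descent}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The hypothesis implies $\ell\equiv1\pmod p$. By \cite[II.9.7 and II.10]{Maz77}, the variety $J^{(p)}$ is nonzero and is isogenous to a product of varieties $A_f$, with $f$ as in Proposition \ref{descent}(ii). Apply Theorem \ref{B} with $S=\{p\}$. We get infinitely many totally real $S_n$-fields $E$ for which $J^{(p)}(E)$ is finite.

By Northcott's theorem, the set $\mathcal F$ of torsion points of $J^{(p)}$ of degree at most $n$ over $\Q$ is finite. The map $X_0(\ell)\to J^{(p)}$ defined by the cusp $\infty$ is nonconstant, so the inverse image $\mathcal F'$ of $\mathcal F$ is finite too. For our fields, $J^{(p)}(E)\subset\mathcal F$ and $X_0(\ell)(E)\subset\mathcal F'$. An $S_n$-field has no subfields other than $\Q$ and itself. So a non-rational point of $\mathcal F$ or $\mathcal F'$ is defined over at most one $S_n$-field in $\overline\Q$. Discarding finitely many fields completes the proof.
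\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $E$ be a real quadratic field in which $\ell$ splits. By \cite[Section 1]{LM26}, the minus part of its ray class group of modulus $\ell$ has order prime to $p$ if and only if \eqref{reg} holds. By the main theorem of \cite{LM26} and its first corollary, if $p\geq5$ and there is at least one such field, then there are $\gg_{p,\ell}\sqrt x/\log x$ of them with discriminant less than $x$. Theorem \ref{B} with $n=2$ provides one.
\end{proof}

\end{document}
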